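# Quantum self-bound droplets with unequal masses: The complete first correction to the Lee-Huang-Yang theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive the ground-state energy of a dilute Bose mixture with arbitrary masses through third order in the densities. The logarithmic term is obtained in closed form. The constant that accompanies it is expressed through effective ranges, three-body scattering hypervolumes and convergent integrals. We also calculate the gradient correction to the Lee-Huang-Yang energy at the collapse threshold and show that it is negative for every mass ratio. These results give a real energy functional for self-bound droplets that contains every correction of first order in the distance from the threshold. From it we obtain the equilibrium density, the binding energy, the equation for the density profiles and the surface tension.

## I. Introduction

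A Bose-Bose mixture whose mean-field energy is slightly attractive can be held together at finite density by the Lee-Huang-Yang (LHY) energy [1]. Such droplets have been observed in spin mixtures [2] and in the heteronuclear mixtures K-Rb and Na-Rb [3]. Petrov's theory is the leading order in the relative distance $\delta$ from the collapse threshold. Monte Carlo calculations show deviations from it that depend on the range of the forces [4,5].

Several corrections have been proposed. Guebli and Boudjemâa iterated the normal and anomalous densities of a symmetric mixture in Hartree-Fock-Bogoliubov theory [6]. Other approaches use corrected sound velocities [7], bosonic pairing [8] or a self-consistent correlation energy [9]. A recent two-loop calculation allows unequal masses, but it assumes weak interspecies coupling and omits the sunset diagram [10]. These energies keep only part of the next order. In particular they lack the logarithm that Wu found for one species [11].

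For one species the full next order is known from the work of Braaten and Nieto [12] and of Tan [13], and so is the gradient correction [14]. Wang and Tan solved the zero-energy three-body problem for unequal masses, but applied it only to mixtures with negligible scattering lengths [15].

The purpose of this paper is to obtain the whole first correction for droplets of any mass ratio, including their surface. We follow the effective-field-theory strategy of Refs. [12,14] and use the three-body parameter of Refs. [13,15]. The main results are the two-loop energy (9) and the droplet functional (16). They are asymptotic expansions at zero temperature, controlled by power counting rather than by rigorous bounds.

Section II derives the energy of a uniform mixture. Section III constructs the droplet functional and finds the equilibrium density. Section IV treats the density profiles and the surface tension, and Sec. V concludes.

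## II. Model

### A. Hamiltonian and Bogoliubov modes

We set $\hbar=1$ and consider any number of species, with masses $m_i$, densities $n_i$ and short-range forces. The mass ratios are fixed and there is no few-body resonance. The low-energy Hamiltonian density is

$$
\mathcal H=\sum_i\frac{|\nabla\psi_i|^2}{2m_i}+\frac12\sum_{ij}g_{ij}\psi_i^\dagger\psi_j^\dagger\psi_j\psi_i+\frac16\sum_{ijk}h_{ijk}\psi_i^\dagger\psi_j^\dagger\psi_k^\dagger\psi_k\psi_j\psi_i+\dots\tag{1}
$$

Here $g_{ij}=2\pi a_{ij}/\bar m_{ij}$, with $a_{ij}$ the scattering length and $\bar m_{ij}$ the reduced mass. We use dimensional regularization, in which integrals without a scale vanish, and write $\int_k=\int d^3k/(2\pi)^3$.

The dots include two-derivative vertices, which carry the effective ranges and $p$-wave volumes. They vanish on a uniform condensate, so they first enter its energy at one loop, at order $n^{7/2}$. They do affect the relation between $h_{ijk}$ and scattering data.

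In this section the matrix $g_{ij}$ is positive semidefinite. Let $\epsilon_i=k^2/2m_i$ and $\Gamma_{ij}=g_{ij}\sqrt{n_in_j}$. Let $E_\alpha^2$ and $O_{i\alpha}$ be the eigenvalues and real orthonormal eigenvectors of the matrix $\epsilon_i^2\delta_{ij}+2\sqrt{\epsilon_i\epsilon_j}\,\Gamma_{ij}$. The atomic operators are $c_{i\mathbf k}=\sum_\alpha(u_{i\alpha}b_{\alpha\mathbf k}-v_{i\alpha}b^\dagger_{\alpha,-\mathbf k})$, where

$$
u_{i\alpha},\,v_{i\alpha}=\frac{E_\alpha\pm\epsilon_i}{2\sqrt{\epsilon_iE_\alpha}}\,O_{i\alpha},\qquad
V_{i\alpha}\equiv\sum_jg_{ij}\sqrt{n_j}\,(u_{j\alpha}-v_{j\alpha})=\frac{(E_\alpha+\epsilon_i)v_{i\alpha}}{\sqrt{n_i}}.\tag{2}
$$

The last equality is the eigenvalue equation. The normal and anomalous densities are

$$
\tilde n_{ij}=\int_k\sum_\alpha v_{i\alpha}v_{j\alpha},\qquad
\tilde m_{ij}=-\int_k\Big[\sum_\alpha u_{i\alpha}v_{j\alpha}-\frac{\Gamma_{ij}}{\epsilon_i+\epsilon_j}\Big].\tag{3}
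$$

The LHY energy density is $\mathcal E_1=\frac12\int_k[\sum_\alpha E_\alpha-\sum_i(\epsilon_i+\Gamma_{ii})+\sum_{ij}\Gamma_{ij}^2/(\epsilon_i+\epsilon_j)]$.

### B. Three-body input

Take three atoms and let $(l,l',l'')$ denote a permutation of their labels. The symbols $a_l$, $g_l$, $\bar m_l$ and the effective range $r_l$ refer to the pair $(l',l'')$. Define

$$
\begin{aligned}
\theta_l&=\arctan\sqrt{\frac{m_{l'}m_{l''}}{m_l(m_l+m_{l'}+m_{l''})}},\qquad \nu_l=\frac{\bar m_l}{m_{l''}}\cot\theta_{l''},\\
X_l&=4\pi g_l(a_{l'}+a_{l''}),\\
Y_l&=a_l\Big[-\nu_lX_l+\frac{m_{l''}\theta_{l''}X_{l'}+m_{l'}\theta_{l'}X_{l''}}{\bar m_l}\Big],\\
w_l&=\frac{2a_l}{\pi}(Y_{l'}+Y_{l''}).
\end{aligned}\tag{4}
$$

Normalize the zero-energy wave function to one at infinity. When all three atoms are far apart, its connected part is the Fourier transform of $-T/E_0$, where $E_0=\sum_lq_l^2/2m_l$, $\sum_l\mathbf q_l=0$ and

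$$
T=\sum_l\Big[-\frac{X_l}{q_l^2}+\frac{Y_l}{q_l}+w_l\ln(q_l|a_l|)\Big]+D+\dots\tag{5}
$$

The dots stand for $p$-wave terms, which have no constant part, and for terms that vanish as $q_l\to0$. Equation (5) defines the hypervolume $D$. It is the momentum-space form of the expansion in Ref. [15], where $D$ is called $\widetilde D$. If recombination is possible, we take the real part of $D$.

To relate $D$ to $h$, we iterate the Skorniakov-Ter-Martirosian equation [16]. Let $T_l^{(r)}(q_l)$ be the sum over sequences of $r$ two-body collisions that end in the pair $(l',l'')$. A first collision produces the wave function $-4\pi a/q^2$, so $T_l^{(2)}=-X_l/q_l^2$. Each further collision gives

$$
T_l^{(r+1)}(q_l)=-g_l\int_p\frac{\sum_{j}T_j^{(r)}(q_j)}{E_0},\qquad \mathbf p=\mathbf q_{l'}.\tag{6}
$$

Write $2\bar m_lE_0=\Delta\equiv(\mathbf p+\mathbf b)^2+\kappa^2$, with $\mathbf b=\bar m_l\mathbf q_l/m_{l''}$ and $\kappa=\nu_lq_l$. Then $b/\kappa=\tan\theta_{l''}$ and $b^2+\kappa^2=q_l^2\bar m_l/\bar m_{l'}$. We need three elementary integrals, the last for $\Lambda\gg q_l$:

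$$
\int_p\frac1\Delta=-\frac{\kappa}{4\pi},\qquad
\int_p\frac1{p^2\Delta}=\frac{\theta_{l''}}{4\pi b},\qquad
\int_{p<\Lambda}\frac1{p\Delta}=\frac1{2\pi^2}\Big[\ln\frac{\Lambda}{\sqrt{b^2+\kappa^2}}+1-\theta_{l''}\cot\theta_{l''}\Big].
$$

The first two give $T_l^{(3)}=Y_l/q_l$. The next iteration has a pole at $d=3$ from the region $p>\Lambda$, where $\Delta\to p^2$. We leave this part in $d$ dimensions:

$$
J(\Lambda)=-\sum_l\frac{X_l}{g_l}\int_{p>\Lambda}\frac{T_l^{(3)}(p)}{p^2}.\tag{7}
$$

The rest is finite, and

$$
\sum_lT_l^{(4)}=J+\sum_l\nu_la_lY_l+\frac2\pi\sum_{l\ne l'}a_lY_{l'}\Big[\ln\frac{q_l}{\Lambda}+\frac12\ln\frac{\bar m_l}{\bar m_{l'}}-1+\theta_{l''}\cot\theta_{l''}\Big].
$$

The effective range changes a vertex into $g[1+ar(p_{\rm in}^2+p_{\rm out}^2)/4]$, where $p_{\rm in}$ and $p_{\rm out}$ are relative momenta. It contributes to the constant in Eq. (5) only through $T^{(2)}$. There the first collision has $p_{\rm in}=0$ and $p_{\rm out}=q_l$. The second has $p_{\rm in}^2=b^2$ and $p_{\rm out}^2=2\bar m_lE_0-\kappa^2$.

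The term proportional to $E_0$ affects the wave function only where two atoms touch, and is dropped. The remaining constant is

$$
-\pi\sum_{l\ne l'}a_{l'}g_l\Big[a_{l'}r_{l'}-a_lr_l\frac{\bar m_l}{\bar m_{l'}}\cos2\theta_{l''}\Big]=-2\pi\sum_{l\ne l'}a_l^2r_lg_{l'}\sin^2\theta_{l''}.
$$

Adding $h$ and comparing with Eq. (5), we find that $G(\Lambda)\equiv h+J(\Lambda)$ is finite and equals

$$
\begin{aligned}
G(\Lambda)={}&D+\sum_l\big[w_l\ln(\Lambda|a_l|)-\nu_la_lY_l\big]+2\pi\sum_{l\ne l'}a_l^2r_lg_{l'}\sin^2\theta_{l''}\\
&+\frac2\pi\sum_{l\ne l'}a_lY_{l'}\Big[1-\theta_{l''}\cot\theta_{l''}-\frac12\ln\frac{\bar m_l}{\bar m_{l'}}\Big].
\end{aligned}\tag{8}
$$

We write $G_{ijk}$, $J_{ijk}$ and $w_{ijk}=\sum_lw_l$ for three atoms of species $i,j,k$.

### C. Ground-state energy

Through third order in the densities, the energy density is $\frac12\sum_{ij} g_{ij}n_in_j+\mathcal E_1+\mathcal E_2$, where

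$$
\boxed{\begin{aligned}
\mathcal E_2={}&\frac12\sum_{ij}g_{ij}(\tilde n_{ij}^2+\tilde m_{ij}^2)-\sum_{ij}\frac{\tilde n_{ii}}{n_i}\Gamma_{ij}(\tilde n_{ij}+\tilde m_{ij})\\
&+\lim_{\Lambda\to\infty}\Big[\int_{q<\Lambda}F(q)+\frac16\sum_{ijk}n_in_jn_kG_{ijk}(\Lambda)\Big].
\end{aligned}}\tag{9}
$$

To define $F$, assign the modes $\alpha,\beta,\gamma$ the momenta $\mathbf k_1=\mathbf q$, $\mathbf k_2=\mathbf p$ and $\mathbf k_3=-\mathbf p-\mathbf q$. Set

$$
M_1=\sum_jv_{j\alpha}(k_1)\big[V_{j\beta}(k_2)u_{j\gamma}(k_3)+u_{j\beta}(k_2)V_{j\gamma}(k_3)\big],\tag{10}
$$

and obtain $M_2$ and $M_3$ by cyclic permutation of the three legs. With $M=M_1+M_2+M_3$,

$$
F(q)=-\frac12\int_p\Big\{\sum_{\alpha\beta\gamma}\frac{M_1M}{E_\alpha+E_\beta+E_\gamma}-\frac{2}{p^2}\sum_{\alpha ij}\bar m_{ij}g_{ij}^2\big[\sqrt{n_j}\,v_{i\alpha}(q)+\sqrt{n_i}\,v_{j\alpha}(q)\big]^2\Big\}.\tag{11}
$$

The angular integration is done first. We derive Eq. (9) in three steps.

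*Perturbation theory.* Work at fixed atom numbers. The part of the interaction with zero momentum transfer is then exactly the mean-field energy. In the remainder, replace each zero-momentum operator by $(N_i-N_i^{\rm ex})^{1/2}$, where $N_i^{\rm ex}$ counts the excited atoms. There are four contributions beyond Bogoliubov order.

1. The quartic term gives $\frac12\sum g_{ij}(\tilde n_{ij}^2+\tilde m_{ij}^2)$. Its direct contraction has zero momentum transfer and has already been counted.

2. The depletion of the condensates in the quadratic term gives $-\sum_i\tilde n_{ii}\,\partial\mathcal E_1/\partial n_i$. By the Hellmann-Feynman theorem, $n_i\,\partial\mathcal E_1/\partial n_i=\sum_j\Gamma_{ij}(\tilde n_{ij}+\tilde m_{ij})$.

3. The three-body vertex gives $\frac16\sum h_{ijk}n_in_jn_k$.

4. The cubic term is $\sum_{ij} g_{ij}\sqrt{n_i}\,c_j^\dagger(c_i+c_i^\dagger)c_j$. Acting on the Bogoliubov vacuum in unit volume, it produces $-\frac16\sum M\,b_\alpha^\dagger b_\beta^\dagger b_\gamma^\dagger|0\rangle$. Its second-order energy is therefore $-\frac16\int_q\int_p\sum M^2/(E_\alpha+E_\beta+E_\gamma)$. By symmetry we may replace $M^2$ by $3M_1M$.

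The first two contributions form the first line of Eq. (9).

*Convergence at fixed $q$ and in the infrared.* At large momentum the modes become free atoms:

$$
u_{j\beta}\to\delta_{j\beta},\qquad V_{j\beta}\to g_{j\beta}\sqrt{n_\beta},\qquad v_{j\beta}\to4\pi a_{j\beta}\sqrt{n_jn_\beta}/k^2,\tag{12}
$$

with relative corrections $O(k^{-2})$. If some masses coincide, the modes remain rotated among those species, and the rotation cancels in the mode sums.

As $p\to\infty$, Eq. (12) gives $M_1\to g_{\beta\gamma}[\sqrt{n_\beta}\,v_{\gamma\alpha}(q)+\sqrt{n_\gamma}\,v_{\beta\alpha}(q)]$ and $M_{2,3}=O(p^{-2})$. The second term of Eq. (11) thus removes the $p^{-2}$ tail, and it is itself zero in dimensional regularization. The $p^{-3}$ terms are odd in $\mathbf p$, so Eq. (11) converges.

At small momentum, $k^2\lesssim E_\alpha\lesssim k$. Equation (2) then gives $u,v=O(k^{-1/2})$ and $V=O(k^{1/2})$. The first term of the integrand is bounded by a constant times $k_{\min}^{-1}k_{\max}^{-2}$, where $k_{\min}$ and $k_{\max}$ are the smallest and largest of the three momenta. This is integrable, even when $g_{ij}$ has a zero eigenvalue.

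*Large $q$.* When all three momenta are large, Eq. (12) gives $M_l\to\sqrt{n_\alpha n_\beta n_\gamma}\,X_l/k_l^2$. The $p$ integral is then the one in Eq. (6), so

$$
F(q)=-\frac12\sum_{\alpha\beta\gamma}n_\alpha n_\beta n_\gamma\,\frac{X_1}{g_1}\frac{T_1^{(3)}(q)}{q^2}+O(q^{-4}).\tag{13}
$$

The leading remainder comes from the regions where $k_2$ or $k_3$ stays finite. There $M_1\sim q^{-2}$ and the energy denominator is of order $q^2$.

Equation (13) also holds near $d=3$. Hence $\int_{q>\Lambda}F=\frac16\sum n_in_jn_kJ_{ijk}+O(1/\Lambda)$. This combines with the three-body vertex into $G=h+J$, which completes the derivation of Eq. (9).

We now fix the fractions $x_i=n_i/n$. All momenta in $F$ scale as $\sqrt n$, so with $a\equiv a_{11}$,

$$
\mathcal E_2=n^3\mathcal L(n),\qquad \mathcal L(n)=W\ln(na^3)+C,\qquad W=\frac1{12}\sum_{ijk}x_ix_jx_kw_{ijk}.\tag{14}
$$

The constant $C$ is fixed by Eq. (9). Putting $z=m_j/m_i$ and $\vartheta=\arcsin[1/(1+z)]$ in Eq. (4) gives

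$$
\begin{aligned}
w_{iii}={}&64\pi(4\pi-3\sqrt3)\,a_{ii}^4/m_i,\\
w_{iij}={}&\frac{32\pi a_{ij}^2}{m_i}\Big\{(a_{ii}+a_{ij})^2\Big[\frac{(1+z)^2}{z}\vartheta-\sqrt{1+\frac2z}\Big]\\
&\qquad+4a_{ii}(a_{ii}+a_{ij})\Big(1+\frac1z\Big)\Big(\frac\pi2-\vartheta\Big)-2a_{ii}^2\sqrt{1+\frac2z}\Big\}.
\end{aligned}\tag{15}
$$

Several limits provide checks:

- For one species, $W=16\pi(4\pi/3-\sqrt3)a^4/m$ is Wu's coefficient. The nonuniversal part of $C$ is $D/6+2\pi^2a^3r/m$, in agreement with Ref. [13].
- For $z=1$ and $a_{ij}=a_{ii}$, the two expressions in Eq. (15) coincide.
- For $a_{ii}=0$ and $z\to\infty$, $w_{iij}$ vanishes, as it must for independent atoms near a static scatterer.
- For vanishing scattering lengths, Eq. (9) reduces to the energy of Ref. [15].

## III. Self-bound droplet

### A. Energy functional

We now take two species and write

$$
g_{12}=-(1+\delta)\bar g,\qquad \bar g=\sqrt{g_{11}g_{22}},\qquad 0<\delta\ll1.
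$$

In a droplet, $\sqrt{na^3}\sim\delta$. The composition lies within $O(\delta)$ of the locked value $x_1\sqrt{g_{11}}=x_2\sqrt{g_{22}}$. Squared gradients are of order $\delta k_h^2$, where $k_h=\sqrt{na}$ [1].

The functional that contains the whole first correction is

$$
\boxed{\begin{aligned}
E=\int d^3r\Big\{&\sum_i\frac{(\nabla\sqrt{n_i})^2}{2m_i}+\frac12\big(\sqrt{g_{11}}\,n_1-\sqrt{g_{22}}\,n_2\big)^2-\delta\bar g\,n_1n_2\\
&+\mathcal E_1(n_1,n_2)+n^3\mathcal L(n)-K(n)\Big(\frac{\nabla n}{2n}\Big)^2\Big\}.
\end{aligned}}\tag{16}
$$

With $f_i(t)=8\pi a_{ii}n_i/(1+m_i^2t^2)$ and $f=f_1+f_2$, its coefficients are

$$
\mathcal E_1=\frac{\sqrt2}{10\pi^2}\int_0^\infty dt\,\sqrt f\,\big(f^2+5\delta f_1f_2\big),\tag{17}
$$

$$
K=\frac{\sqrt2}{96\pi^2}\int_0^\infty dt\,\Big\{8f^{3/2}-5\frac{[\partial_t(tf)]^2}{\sqrt f}\Big\}.\tag{18}
$$

The quantities $\mathcal L$ and $K$ are evaluated at $\delta=0$ and at the locked composition. The omitted terms are smaller than those of Petrov's theory by $\delta^2$, up to logarithms. Equation (17) is the known LHY energy [1], expanded to first order in $\delta$.

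To see that no term is missing, we expand about the mixture with $\delta=0$, whose spectrum is real, and treat $-\delta\bar gn_1n_2$ as a vertex. A term with $L$ loops, $r$ such vertices and $2j$ gradients is of order $\delta^{L+r+j}\bar gn^2$, provided it converges in the infrared.

Petrov's theory has $L+r+j=1$. The next order has $(L,r,j)=(2,0,0)$, $(1,1,0)$ and $(1,0,1)$. These are $n^3\mathcal L$, the second term of Eq. (17), and the gradient term. The tree level is kept exactly. Two-derivative interactions contribute at order $\bar gn^2a^2\delta k_h^2\sim\delta^3\bar gn^2$ and can be dropped.

At $\delta=0$ the lower branch is quadratic in $k$. Each vertex $\delta$, or each self-energy, inserted on this branch brings a factor $\delta k_h^2/k^2$. Its zero-point energy, $\int d^3k\,k^2(\delta k_h^2/k^2)^r$, therefore converges in the infrared through $r=2$.

Resummation is needed only for $k\lesssim\sqrt\delta\,k_h$. This region contributes $(\sqrt\delta\,k_h)^5/m\sim\delta^{7/2}\bar gn^2$. The imaginary part of the unexpanded LHY energy is of this size, so it lies beyond the order considered.

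The gradient expansion fails in the far tail, where the density is below $\delta$ times its bulk value. Since $K\propto n^{3/2}$, the tail changes the energy only at relative order $\delta^{5/2}$.

### B. One-loop coefficients

Let $s=k^2/2$, write the imaginary frequency as $\omega=st$, and define

$$
\langle\cdots\rangle=\frac12\int\frac{d\omega}{2\pi}\int_k\cdots=\frac{\sqrt2}{4\pi^3}\int_0^\infty dt\int_0^\infty ds\,s^{3/2}\cdots.
$$

The free response of species $i$, multiplied by $g_{ii}$, is $\Pi_i=2g_{ii}n_i\epsilon_i/(\omega^2+\epsilon_i^2)=f_i/s$. With $\Pi=\Pi_1+\Pi_2$, the zero-point energy is

$$
\mathcal E_1=\big\langle\ln\big[1+\Pi+(1-g_{12}^2/\bar g^2)\Pi_1\Pi_2\big]\big\rangle\simeq\langle\ln(1+\Pi)\rangle-2\delta\Big\langle\frac{\Pi_1\Pi_2}{1+\Pi}\Big\rangle .
$$

All $s$ integrals follow by analytic continuation from

$$
\int_0^\infty\frac{s^{c-1}\,ds}{(s+f)^{r}}=f^{c-r}\,\frac{\Gamma(c)\Gamma(r-c)}{\Gamma(r)}.\tag{19}
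$$

In particular, $\int s^{3/2}\ln(1+f/s)\,ds=\frac{2\pi}5f^{5/2}$ and $\int s^{1/2}ds/(s+f)=-\pi\sqrt f$. These give Eq. (17).

For the gradient term, set $\delta=0$ and $n_i=x_i\psi^2(\mathbf r)$. At one loop the density functional is the zero-point energy in the external potentials that produce this profile. The Gross-Pitaevskii equations eliminate those potentials. The one-body operator of species $i$ then becomes $\hat H/m_i$, where

$$
\hat H=-\tfrac12\nabla^2+U,\qquad U=\frac{\nabla^2\psi}{2\psi}.
$$

The operator $\hat H$ is the same for both species, and $g_{ij}$ has rank one. The fluctuation determinant therefore reduces to a single channel:

$$
E_1=\frac12\int\frac{d\omega}{2\pi}\,{\rm Tr}\ln\big[1+\psi\,\mathcal F(\hat H)\,\psi\big],\qquad
\mathcal F(s)=\sum_i\frac{2g_{ii}x_im_is}{m_i^2\omega^2+s^2}.\tag{20}
$$

Up to a term without a scale, the trace equals ${\rm Tr}\ln[\psi^{-2}+\mathcal F(\hat H)]$. Put $\psi=\psi_0e^{\eta}$. There are two contributions proportional to $(\nabla\eta)^2$. Below, a prime means $\partial_s$ at fixed $\omega$, so $\Pi'=-\partial_t(tf)/s^2$.

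The first contribution is linear in $U=\frac12[\nabla^2\eta+(\nabla\eta)^2]$. Since $U$ already contains two gradients, this contribution is $\int UQ$, with the local value $Q=\langle\Pi'/(1+\Pi)\rangle\propto e^{3\eta}$. Integration by parts turns it into $-\int Q(\nabla\eta)^2$. Equation (19) gives

$$
Q=\frac{\sqrt2}{4\pi^2}\int_0^\infty\sqrt f\,\partial_t(tf)\,dt=\frac{\sqrt2}{12\pi^2}\int_0^\infty f^{3/2}dt.
$$

The second contribution is quadratic in the variation $-2\eta\psi_0^{-2}$ of $\psi^{-2}$. For a modulation of wave vector $\mathbf q$ it equals $-2|\eta_{\mathbf q}|^2\langle R(\mathbf k)R(\mathbf k+\mathbf q)\rangle$, where $R=1/(1+\Pi)$. The $q^2$ part of this average is $-\frac13q^2\langle sR'^2\rangle$. The coefficient of $(\nabla\eta)^2$ is thus

$$
\frac23\Big\langle\frac{s\,\Pi'^2}{(1+\Pi)^4}\Big\rangle=\frac{5\sqrt2}{96\pi^2}\int_0^\infty\frac{[\partial_t(tf)]^2}{\sqrt f}\,dt,
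$$

where we used $\int s^{5/2}ds/(s+f)^4=5\pi/(16\sqrt f)$. The two contributions add up to $-K(\nabla\eta)^2$. Since $\nabla\eta=\nabla n/2n$, this establishes Eq. (18).

Note that $\partial_t(tf_i)=f_i(1-m_i^2t^2)/(1+m_i^2t^2)$, so $|\partial_t(tf)|\le f$. The integrand of Eq. (18) lies between $3f^{3/2}$ and $8f^{3/2}$. Hence $K>0$: fluctuations lower the gradient energy for every mass ratio.

For equal masses, Eq. (18) gives

$$
K=\frac{17}{9\sqrt\pi\,m}(a_{11}n_1+a_{22}n_2)^{3/2}.
$$

Setting $n_2=0$ recovers the result of Braaten and Nieto [14].

### C. Equilibrium density

Fix a composition within $O(\delta)$ of the locked one. The energy density of the uniform liquid is $-An^2+Bn^{5/2}+n^3\mathcal L(n)$. Here $A=-\frac12\sum g_{ij}x_ix_j$, and $B=\mathcal E_1/n^{5/2}$ follows from Eq. (17). Define

$$
n_0=\Big(\frac{2A}{3B}\Big)^2,\qquad e_0=\frac{An_0}{3},\qquad \mathcal L_0=\mathcal L(n_0).
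$$

The pressure vanishes when $-A+\frac32B\sqrt n+n(2\mathcal L+W)=0$. To first order, the equilibrium density and the binding energy per atom are

$$
\frac{n_{\rm eq}}{n_0}=1-\frac{2n_0^2}{3e_0}(2\mathcal L_0+W),\qquad \frac{e}{e_0}=1-\frac{n_0^2}{e_0}\mathcal L_0.\tag{21}
$$

Because $n_0a^3\propto\delta^2$, the leading correction to the density is

$$
\frac{n_{\rm eq}}{n_0}-1=\frac{32AW}{9B^2}\ln\frac1\delta+O(\delta).\tag{22}
$$

It is of order $\delta\ln(1/\delta)$ and depends only on masses and scattering lengths. The effective ranges and the four hypervolumes enter at order $\delta$, through the single constant $C$.

For the symmetric mixture of Ref. [6], Eq. (15) gives $W=\frac{16\pi}3(\pi-\frac{3\sqrt3}2)a^4/m$. The logarithmic term in Eq. (22) is then $0.111\,\delta\ln(1/\delta)$. The equilibrium density of Ref. [6] instead expands as $1-25\delta/18+\dots$ in units of Petrov's value, with no logarithm.

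For $^{41}$K-$^{87}$Rb, take $m_2/m_1=2.122$ and $a_{22}/a_{11}=1.62$. In units $m_1=a_{11}=1$, evaluation by hand gives $A\simeq2.73\,\delta$, $B\simeq37$ and $W\simeq46$. The logarithmic term is about $0.32\,\delta\ln(1/\delta)$, roughly three times the symmetric value.

## IV. Ground-state properties

### A. Density profiles

From here on, $x_i$ is exactly the locked composition, so $A=\delta\bar gx_1x_2$. We consider droplets whose chemical potentials satisfy $m_1\mu_1=m_2\mu_2$, so that the two tails decay at the same rate. Other compositions require the two-component form (16).

Define

$$
\frac1{m_*}=\sum_i\frac{x_i}{m_i},\qquad p_i=\frac{x_im_*}{m_i},\qquad y_1=\frac{\int_0^\infty f^{3/2}f_1\,dt}{\int_0^\infty f^{5/2}dt},
$$

and write the densities as

$$
n_1=x_1n_0\phi^2(1+p_2\zeta),\qquad n_2=x_2n_0\phi^2(1-p_1\zeta).\tag{23}
$$

With this choice, the terms linear in $\zeta$ cancel in the kinetic energy and in $\sum_i\mu_in_i$. To the required order, the $\zeta$ dependence of Eq. (16) is

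$$
e_0n_0\phi^4\Big[\frac{3\zeta^2}{2\delta}-(\eta_0+\eta_1\phi)\zeta\Big],\qquad \eta_0=3(p_2-p_1),\quad \eta_1=5(p_1-y_1).
$$

Here $\eta_0$ comes from the attraction and $\eta_1$ from the LHY term. The minimum is at

$$
\zeta=\frac\delta3(\eta_0+\eta_1\phi).\tag{24}
$$

The composition thus varies across the surface. The variation stays of order $\delta$, even in the tail.

Measure lengths in units of $\xi=(2m_*e_0)^{-1/2}$. Put $\mu=\sum_ix_i\mu_i$ and $\lambda=2m_*K(n_0)/n_0$. The grand potential becomes

$$
\frac{\Omega}{e_0n_0\xi^3}=\int d^3r\,\big[(1-\lambda\phi)(\nabla\phi)^2+P(\phi)\big],\tag{25}
$$

$$
P(\phi)=-\frac{\mu}{e_0}\phi^2-3\phi^4+2\phi^5+P_1(\phi),
$$

$$
P_1(\phi)=\frac{n_0^2}{e_0}\phi^6(\mathcal L_0+2W\ln\phi)-\frac\delta6\phi^4(\eta_0+\eta_1\phi)^2 .
$$

Its variation gives the corrected Gross-Pitaevskii equation

$$
-(1-\lambda\phi)\nabla^2\phi+\frac\lambda2(\nabla\phi)^2+\frac12\frac{dP}{d\phi}=0.\tag{26}
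$$

Petrov's equation is recovered for $\lambda=P_1=0$.

### B. Surface tension and collective modes

A flat interface exists when the liquid has zero pressure, that is, when $\mu/e_0=-1+P_1(1)$. Then

$$
P=\phi^2(1-\phi)^2(1+2\phi)+P_1(\phi)-\phi^2P_1(1).
$$

The first integral of Eq. (26) gives the surface tension $\sigma=2e_0n_0\xi\int\sqrt{(1-\lambda\phi)P}\,d\phi$. At leading order it is $\sigma_0=2Ie_0n_0\xi$, with $I=3(1+\sqrt3)/35$ [1]. Expanding to first order,

$$
\frac{\sigma}{\sigma_0}=1+\frac1{2I}\int_0^1d\phi\Big[\frac{P_1(\phi)-\phi^2P_1(1)}{\phi(1-\phi)\sqrt{1+2\phi}}-\lambda\phi^2(1-\phi)\sqrt{1+2\phi}\Big].\tag{27}
$$

The moments $S_j=\int_0^1\phi^jd\phi/\sqrt{1+2\phi}$ satisfy $S_0=\sqrt3-1$ and $(2j+1)S_j=\sqrt3-jS_{j-1}$. A power $\phi^r$ in $P_1$ contributes $-(S_1+\dots+S_{r-2})/2I$ to Eq. (27). For $r=4,5,6$ this equals $-7/6$, $-3/2$ and $-\tau$, respectively, where

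$$
\tau=\frac{251-35\sqrt3}{108}\simeq1.763 .
$$

The gradient term involves $(S_2+S_3-2S_4)/2I=\tau-3/2$. The logarithm involves

$$
\chi=\frac1{2I}\int_0^1\frac{\phi^5\ln(1/\phi)\,d\phi}{(1-\phi)\sqrt{1+2\phi}}\simeq0.237 .
$$

Collecting these terms,

$$
\frac\sigma{\sigma_0}=1-\frac{n_0^2}{e_0}(\tau\mathcal L_0+2\chi W)-\Big(\tau-\frac32\Big)\lambda+\frac\delta6\Big(\frac76\eta_0^2+3\eta_0\eta_1+\tau\eta_1^2\Big).\tag{28}
$$

Equation (21) lets us eliminate $\mathcal L_0$ in favor of the binding energy $e$ at the locked composition:

$$
\boxed{\frac{\sigma}{\sigma_0}\Big(\frac{e_0}{e}\Big)^{\tau}=1-2\chi\frac{Wn_0^2}{e_0}-\Big(\tau-\frac32\Big)\lambda+\frac\delta6\Big(\frac76\eta_0^2+3\eta_0\eta_1+\tau\eta_1^2\Big).}\tag{29}
$$

The right-hand side depends only on masses and scattering lengths. The effective ranges, the hypervolumes and the two-loop integral have all dropped out.

For a symmetric mixture, $\eta_0=\eta_1=0$, $\lambda=85\delta/576$ and $Wn_0^2/e_0\simeq0.0417\,\delta$. The right-hand side of Eq. (29) is then $1-0.059\,\delta$. Two thirds of this correction comes from the gradient term, which no local-density theory contains.

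The surface modes of a large droplet of total mass $M_{\rm d}$ obey Rayleigh's formula, $\omega_\ell^2=4\pi\ell(\ell-1)(\ell+2)\sigma/3M_{\rm d}$. Their relative frequency shift is therefore half the relative correction in Eq. (28).

## V. Conclusion and outlook

We have obtained the order-$n^3$ energy of a Bose mixture with arbitrary masses, and a droplet functional that is complete to first order beyond Petrov's theory. The leading correction to the equilibrium density is a universal term of order $\delta\ln(1/\delta)$. All dependence on the details of the interaction enters through one constant. Eliminating it gives the parameter-free relation (29) between the surface tension and the binding energy.

The constant $C$ has been reduced to few-body data and convergent integrals of dimension at most three. We have not evaluated it numerically or compared the results with Monte Carlo data. The natural next steps are to compute it for K-Rb and Na-Rb, to solve Eq. (26) for the critical atom number, and to extend Eq. (9) to finite temperature.
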